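\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\PSH}[1]{\mathcal{PSH}(#1)}
\newcommand{\PSHo}[1]{\mathcal{PSH}^o(#1)}
\newcommand{\USC}[1]{\mathcal{USC}(#1)}
\newcommand{\J}[2]{\mathcal{J}_{#1}(#2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Plurisubharmonic Boundary Values]{A Short Proof of the Hed--Persson
Theorems on Plurisubharmonic Boundary Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

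\begin{abstract}
Hed and Persson showed that on a P-hyperconvex domain, the boundary values of
a plurisubharmonic function decide whether it is a decreasing limit of
plurisubharmonic functions defined near the closure. We give short,
self-contained proofs of this theorem, of their characterizations of
P-hyperconvexity, and of their solution of the Dirichlet problem. The proofs
use the Hahn--Banach theorem, one patching lemma, and the insertion of a
continuous plurisubharmonic function above a discontinuous one. No result on
hyperconvex domains is needed.
\end{abstract}
\subjclass[2020]{Primary 32U05, 31C10; Secondary 46A55}
\keywords{P-hyperconvex domains, Jensen measures, plurisubharmonic
approximation}
\maketitle

\section{Introduction}

Let $\Omega\subset\Cn$ be a bounded domain. We are concerned with two related
problems: to approximate a plurisubharmonic function on $\Omega$ by smooth ones
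defined near $\Ob$, and to describe the boundary values of the functions that
admit such an approximation. The natural class for both is $\PSH{\Ob}$, the
plurisubharmonic functions on the compact set $\Ob$ in the sense of Poletsky
\cite{P}. It is defined by sub-mean value inequalities for the Jensen measures
$\J{z}{\Ob}$ (see Section \ref{sec:compact}). By a theorem of Czy\.z, Hed and
Persson \cite{CHP}, it consists of the decreasing limits of smooth
plurisubharmonic functions defined near $\Ob$.

Hed and Persson \cite{HP} call $\Omega$ \emph{P-hyperconvex} if some
non-constant function in $\PSH{\Ob}\cap C(\Ob)$ vanishes on $\dO$, and they
settle both problems on such domains. Our purpose is to give simpler proofs of
their five main theorems, which we state with their numbering. The first
describes the class of domains.

\begin{mainthm}\label{thm:1}
For a bounded domain $\Omega\subset\Cn$, each of these conditions implies the
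others:
\begin{enumerate}
\item $\Omega$ is P-hyperconvex;
\item $\supp\mu\subset\dO$ whenever $z\in\dO$ and $\mu\in\J{z}{\Ob}$;
\item each $z\in\dO$ is a zero of some $\varphi\in\PSH{\Ob}$ with
$\varphi\le0$ and $\varphi\not\equiv0$;
\item each $z\in\dO$ (or each $z\in\Ob$) has a neighborhood $V$ for which
$\Omega\cap V$ is P-hyperconvex.
\end{enumerate}
\end{mainthm}

In the other four theorems, $\Omega$ is assumed to be P-hyperconvex.

\begin{mainthm}\label{thm:2}
If $u\in\PSH{\Omega}\cap\USC{\Ob}$ agrees on $\dO$ with a member of
$\PSH{\Ob}$, then $u\in\PSH{\Ob}$.
\end{mainthm}

\begin{mainthm}\label{thm:3}
Given $u\in\PSH{\Omega}$ and $E\Subset\Omega$, there are smooth
plurisubharmonic functions, each defined near $\Ob$, that decrease to $u$ on
$E$. When $u$ is bounded above, this also holds for $E=\Omega$.
\end{mainthm}

\begin{mainthm}\label{thm:4}
A function $f$ on $\dO$ has an extension in $\PSH{\Ob}$ exactly when
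$f\in\PSH{\dO}$. If such an $f$ is continuous, it has an extension in
$\PSH{\Ob}\cap C(\Ob)$.
\end{mainthm}

\begin{mainthm}\label{thm:5}
A function $u\in\PSH{\Omega}\cap\USC{\Ob}$ lies in $\PSH{\Ob}$ exactly when
$u|_{\dO}\in\PSH{\dO}$.
\end{mainthm}

Let us compare the earlier proofs with ours. In \cite{HP}, Theorem \ref{thm:1}
rests on three substantial results: the local nature of hyperconvexity, due to
Kerzman and Rosay \cite{KR}, its description by Jensen measures, due to
Carlehed, Cegrell and Wikstr\"om \cite{CCW}, and Gauthier's localization
theorem \cite{Gau}. For Theorem \ref{thm:4}, smooth boundary data are extended
using a cut-off function and a strictly plurisubharmonic exhaustion function
from \cite{KR}, and general data are reached through envelopes of harmonic
extensions. Theorem \ref{thm:5} is deduced last. \AA hag, Czy\.z and Hed
\cite{ACH} later treated $m$-subharmonic functions. They keep the extension
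construction and the localization theorem, and obtain $(2)\Rightarrow(1)$ from
a relative extremal function and a Walsh type continuity theorem.

Two observations make all of these tools unnecessary. First, Theorem
\ref{thm:5} does not require an exact extension of the boundary values. An
approximate extension below a given continuous function is enough, and this is
obtained by taking a maximum with a constant. The same patching, done in a
ball, shows that P-hyperconvexity is local. Second, it pays to work with
functions that jump at the boundary. Condition (2) says precisely that the
indicator function of $\dO$ belongs to $\PSH{\Ob}$, and by Theorem \ref{thm:5}
the Dirichlet problem is solved by a function that is constant in $\Omega$. In
both cases a short iteration then produces a continuous function with the same
boundary values.

Several ingredients are borrowed, although all are proved below. Lemma
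\ref{lem:strict} and its corollary are the theorem of \cite{CHP}, and the proof
is the one given there with Edwards' duality argument \cite{E1} written out.
Lemma \ref{lem:insert} is a separation theorem of a kind familiar from Choquet
theory, see Edwards \cite{E2}, and is proved by the usual iteration. Poletsky
and Sigurdsson \cite{PS} use a related iteration for another Dirichlet problem.
Patching by maxima after a quadratic perturbation goes back to Richberg
\cite{R}, see also \cite{Gau}, and raising an envelope in a small ball is the
classical device of Perron's method. Finally, the maxima with $u$ in the proofs
of Theorems \ref{thm:3} and \ref{thm:5} are taken from \cite{HP}.

\section{Notation}

The letter $\Omega$ always stands for a bounded, connected, open subset of
$\Cn$, and $X$ for a compact subset. We write $C(X)$ for the real-valued
continuous functions and $\USC{X}$ for the upper semicontinuous functions with
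values in $[-\infty,\infty)$. The constant $-\infty$ counts as
plurisubharmonic; Theorem \ref{thm:4} requires this, see Remark
\ref{rem:solutions}. From the theory on open sets we use only the first
properties of plurisubharmonic functions, including the maximum principle and
regularization by convolution; see \cite[Chapter 2]{K}.

Every $u\in\USC{X}$ is the limit of a strictly decreasing sequence in $C(X)$.
We will also use two immediate consequences of compactness.
\begin{itemize}
\item[(C1)] If $u_k\in\USC{X}$ decrease, $g\in C(X)$ and $\lim u_k<g$ on $X$,
then $u_k<g$ on $X$ for all large $k$.
\item[(C2)] If a non-empty family in $C(X)$ is closed under finite maxima, and
its supremum is greater than $u\in\USC{X}$ at every point, then so is one of
its members.
\end{itemize}

\section{Plurisubharmonicity on compact sets}\label{sec:compact}

In this section we recall the definitions and prove two lemmas on placing a
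plurisubharmonic function between two given functions.

\begin{defin}
The class $\PSHo{X}$ consists of the restrictions to $X$ of continuous
plurisubharmonic functions defined near $X$. For $z\in X$, the set $\J{z}{X}$
of \emph{Jensen measures} consists of the Borel probability measures $\mu$ on
$X$ for which
\begin{equation}\label{eq:jensen}
u(z)\le\int u\,d\mu
\end{equation}
holds for all $u\in\PSHo{X}$. The class $\PSH{X}$ consists of those
$u\in\USC{X}$ that satisfy \eqref{eq:jensen} for all $z\in X$ and
$\mu\in\J{z}{X}$.
\end{defin}

\begin{rem}\label{rem:basic}
Clearly $\PSH{X}$ is a convex cone, closed under finite maxima and uniform
limits, and by monotone convergence it is closed under decreasing limits. By
regularization it therefore contains every function that is plurisubharmonic
near $X$. If $Y\subset X$ is compact and $z\in Y$, then
$\J{z}{Y}\subset\J{z}{X}$, so members of $\PSH{X}$ restrict to members of
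$\PSH{Y}$. They are also plurisubharmonic in the interior of $X$, since the
mean over the boundary of an affine disk in $X$ is a Jensen measure for its
center.
\end{rem}

\begin{lem}[\cite{CHP}]\label{lem:strict}
If $u\in\PSH{X}$, $g\in C(X)$ and $u<g$, then there is a smooth
plurisubharmonic function $v$ near $X$ with $u<v<g$ on $X$.
\end{lem}

\begin{proof}
Fix $z\in X$, and for $\varphi\in C(X)$ put
\[
q(\varphi)=\sup\{v(z):v\in\PSHo{X},\ v<\varphi\}.
\]
Then $q$ is superadditive and positively homogeneous, and
$\min\varphi\le q(\varphi)\le\varphi(z)$. The Hahn--Banach theorem gives a
linear functional $L\ge q$ with $L(g)=q(g)$. Since $L(\varphi)\ge\min\varphi$,
it is represented by a probability measure $\mu$. Since $L(v)\ge q(v)=v(z)$ for
$v\in\PSHo{X}$, we have $\mu\in\J{z}{X}$. Hence
\[
q(g)=\int g\,d\mu>\int u\,d\mu\ge u(z).
\]
As $z$ was arbitrary, (C2) gives $v\in\PSHo{X}$ with $u<v<g$. A sufficiently
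fine regularization of $v$ satisfies the same inequalities.
\end{proof}

\begin{cor}[\cite{CHP}]\label{cor:approx}
Every $u\in\PSH{X}$ is the limit on $X$ of a strictly decreasing sequence of
smooth plurisubharmonic functions defined near $X$.
\end{cor}

\begin{proof}
Let $g_j\in C(X)$ decrease strictly to $u$, put $v_0=g_1$, and choose $v_j$
recursively with $u<v_j<\min\{g_j,v_{j-1}\}$.
\end{proof}

In the next lemma $u$ and $g$ may touch. This is what will allow us to
prescribe boundary values exactly.

\begin{lem}\label{lem:insert}
If $u\in\PSH{X}$, $g\in C(X)$ and $u\le g$, then there is
$v\in\PSH{X}\cap C(X)$ with $u\le v\le g$.
\end{lem}

\begin{proof}
We construct $v_j\in\PSHo{X}$ with $u<v_j<g+2^{-j}$. Lemma \ref{lem:strict}
gives $v_0$. Once $v_j$ is chosen, we have
$\max\{u,v_j-2^{-j}\}\le\min\{g,v_j\}$, so the same lemma gives $v_{j+1}$ with
\[
\max\{u,v_j-2^{-j}\}<v_{j+1}<\min\{g,v_j\}+2^{-j-1}.
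\]
Since $|v_{j+1}-v_j|<2^{-j}$, the sequence converges uniformly, and we let $v$
be its limit.
\end{proof}

\section{P-hyperconvexity}

\begin{defin}[\cite{HP}]\label{def:phx}
The domain $\Omega$ is \emph{P-hyperconvex} if some non-constant
$\psi\in\PSH{\Ob}\cap C(\Ob)$ vanishes on $\dO$. We call $\psi$ an
\emph{exhaustion function}.
\end{defin}

\begin{rem}\label{rem:negative}
A non-constant $\varphi\in\PSH{\Ob}$ with $\varphi\le0$ on $\dO$ is negative in
$\Omega$. Otherwise the maximum principle gives $\varphi=0$ in $\Omega$, and
upper semicontinuity then gives $\varphi=0$ on $\dO$ too. In particular,
exhaustion functions are negative in $\Omega$.
\end{rem}

The following patching lemma is our main tool. Its point is that $f$ has to be
controlled only on $\dO$.

\begin{lem}\label{lem:patch}
Let $U\subset\Cn$ be a bounded open set and $Y=\Ob\cap\overline U$. Assume that
some $\psi\in\PSH{Y}\cap C(Y)$ is zero on $Y\cap\dO$ and negative on
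$Y\cap\Omega$. Let $g\in C(\Ob)$, $v\in\PSHo{\Ob}$ and $f\in\PSHo{Y}$ satisfy
\[
v<g\ \text{ on }\Ob,\qquad
f<g\ \text{ on }\dO\cap\overline U,\qquad
f<v\ \text{ on }\dO\cap\partial U.
\]
Then there is $w\in\PSHo{\Ob}$ with $w<g$ on $\Ob$ and $w>f$ on $\dO\cap U$.
\end{lem}

\begin{proof}
The functions $f+k\psi$ equal $f$ on $Y\cap\dO$, and decrease to $-\infty$ on
$Y\cap\Omega$ as $k\to\infty$. By (C1) we can fix $k$, and then
$\varepsilon>0$, so that $f+k\psi+\varepsilon$ is less than $g$ on $Y$ and less
than $v$ on $\Ob\cap\partial U$. Lemma \ref{lem:strict} gives a smooth
plurisubharmonic function $h$ near $Y$ with
$f+k\psi<h<f+k\psi+\varepsilon$ on $Y$. Put $w=\max\{v,h\}$ in $U$ and $w=v$
outside $U$. Since $h<v$ near $\Ob\cap\partial U$, this defines a continuous
plurisubharmonic function near $\Ob$. Finally, $w<g$ on $\Ob$, and $w\ge h>f$
on $\dO\cap U$.
\end{proof}

We first apply the lemmas to the characterization of P-hyperconvexity.

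\begin{proof}[Proof of Theorem \ref{thm:1}]
Throughout the proof, $g(z)=-\dist(z,\dO)$ for $z\in\Ob$.

$(1)\Rightarrow(3)$ and $(1)\Rightarrow(4)$. Let $\varphi$ be an exhaustion
function, and let $V=\Cn$.

$(3)\Rightarrow(2)$. For $\mu\in\J{z}{\Ob}$ we have
$0=\varphi(z)\le\int\varphi\,d\mu$. Since $\varphi\le0$, and $\varphi<0$ in
$\Omega$ by Remark \ref{rem:negative}, we get $\mu(\Omega)=0$.

$(2)\Rightarrow(1)$. Let $u=0$ on $\dO$ and $u=\min g$ in $\Omega$. This
function is upper semicontinuous. It satisfies \eqref{eq:jensen} for
$z\in\Omega$ because $u(z)$ is its least value, and for $z\in\dO$ by (2). Thus
$u\in\PSH{\Ob}$, and Lemma \ref{lem:insert} gives
$\psi\in\PSH{\Ob}\cap C(\Ob)$ with $u\le\psi\le g$. This $\psi$ is zero on
$\dO$ and negative in $\Omega$.

$(4)\Rightarrow(2)$. The envelope
\[
S=\sup\{v:v\in\PSHo{\Ob},\ v<g\}
\]
is bounded, non-positive and lower semicontinuous, and $S(z)\le\int g\,d\mu$
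for all $\mu\in\J{z}{\Ob}$. As $g<0$ in $\Omega$, it suffices to show that
$S=0$ on $\dO$.

Suppose not. Let $\rho(z)=|z|^2-R$, with $R$ so large that $\rho\le-1$ on
$\Ob$. On $\dO$, the upper semicontinuous function $S/\rho$ attains a maximum
$t>0$ at some point $a$. Thus $S\ge t\rho$ on $\dO$, with equality at $a$. Let
$V$ be the neighborhood of $a$ given by (4), and let $U$ be an open ball with
center $a$ and radius $r<1$ whose closure lies in the interior of $V$. An
exhaustion function for $\Omega\cap V$, restricted to $\Ob\cap\overline U$,
serves as $\psi$ in Lemma \ref{lem:patch}. The function
\[
f(z)=t\bigl(\rho(z)-|z-a|^2+r^2/2\bigr)
\]
is real affine, hence plurisubharmonic. It satisfies $f<0=g$ on $\dO$, and
$f<t\rho\le S$ on $\dO\cap\partial U$. By (C2) there is $v\in\PSHo{\Ob}$ with
$v<g$ on $\Ob$ and $f<v$ on $\dO\cap\partial U$. The function $w$ from Lemma
\ref{lem:patch} now gives the contradiction
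\[
S(a)\ge w(a)>f(a)=S(a)+tr^2/2.\qedhere
\]
\end{proof}

\begin{rem}
By (3), dropping continuity from Definition \ref{def:phx} gives the same class
of domains. In (4) one may allow $\Omega\cap V$ to be disconnected, provided
that its exhaustion function is required to be negative on all of
$\Omega\cap V$; the proof is unchanged.
\end{rem}

We turn to the theorems on boundary values. Their proof does not depend on
Theorem \ref{thm:1}.

\begin{thm}[Theorems \ref{thm:2} and \ref{thm:5}]\label{thm:boundary}
For a P-hyperconvex domain $\Omega$ and $u\in\PSH{\Omega}\cap\USC{\Ob}$, these
conditions are equivalent:
\begin{enumerate}
\item $u\in\PSH{\Ob}$;
\item $u$ agrees on $\dO$ with a member of $\PSH{\Ob}$;
\item $u|_{\dO}\in\PSH{\dO}$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ follows
by restriction (Remark \ref{rem:basic}).

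$(3)\Rightarrow(1)$. Let $g\in C(\Ob)$ with $g>u$. Lemma \ref{lem:strict},
applied on $\dO$, gives a bounded open set $U\supset\dO$ and a smooth
plurisubharmonic function $f$ near $\overline U$ with $u<f<g$ on $\dO$. Since
$\dO\cap\partial U$ is empty, Lemma \ref{lem:patch} applies with an exhaustion
function as $\psi$ and any constant $v<\min g$. We obtain $w\in\PSHo{\Ob}$ with
$w<g$ on $\Ob$ and $w>u$ on $\dO$.

The set $\{z\in\Ob:u(z)\ge w(z)\}$ is a compact subset of $\Omega$. Hence the
function $\tilde u$, equal to $\max\{u,w\}$ in $\Omega$ and to $w$ outside
$\Omega$, is plurisubharmonic near $\Ob$. For $z\in\Ob$ and $\mu\in\J{z}{\Ob}$,
Remark \ref{rem:basic} therefore gives
\[
u(z)\le\tilde u(z)\le\int\tilde u\,d\mu\le\int g\,d\mu.
\]
Letting $g$ decrease to $u$, we get \eqref{eq:jensen}.
\end{proof}

\begin{cor}[Theorem \ref{thm:3}]
Let $\Omega$ be P-hyperconvex and $u\in\PSH{\Omega}$. Let $E\Subset\Omega$, or
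let $E=\Omega$ and $u$ be bounded above. Then on $E$, the function $u$ is a
decreasing limit of smooth plurisubharmonic functions defined near $\Ob$.
\end{cor}

\begin{proof}
If $u\le M$ for a real constant $M$, put $u=M$ on $\dO$ and apply Theorem
\ref{thm:boundary} and Corollary \ref{cor:approx}.

Now let $E\Subset\Omega$. Take an exhaustion function $\psi$, a number
$\delta>0$ with $\psi<-\delta$ on $\overline E$, and a constant $M$ with $u<M$
on the compact set $\{\psi\le-\delta\}$. For $k\ge1$, define on $\Ob$
\[
u_k=\begin{cases}
\max\{u,M+k(\psi+\delta)\}&\text{where }\psi<-\delta,\\
M+k(\psi+\delta)&\text{elsewhere.}
\end{cases}
\]
The two expressions agree near $\{\psi=-\delta\}$, so
$u_k\in\PSH{\Omega}\cap\USC{\Ob}$. As $u_k$ is constant on $\dO$, Theorem
\ref{thm:boundary} gives $u_k\in\PSH{\Ob}$. Moreover, $u_k$ decreases to $u$ on
$\overline E$.

Given $g\in C(\overline E)$ with $g>u$, (C1) yields $k$ with $u_k<g$ on
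$\overline E$. Corollary \ref{cor:approx} and (C1) then yield a smooth
plurisubharmonic function $v$ near $\Ob$ with $u\le u_k<v<g$ on $\overline E$.
The recursion in the proof of Corollary \ref{cor:approx}, run on $\overline E$
with such functions $v$, gives the required sequence.
\end{proof}

\section{Plurisubharmonic extension}

It remains to solve the Dirichlet problem. By Theorem \ref{thm:boundary}, a
solution can simply be written down.

\begin{cor}[Theorem \ref{thm:4}]
If $\Omega$ is P-hyperconvex, then restriction to $\dO$ maps $\PSH{\Ob}$ onto
$\PSH{\dO}$, and $\PSH{\Ob}\cap C(\Ob)$ onto $\PSH{\dO}\cap C(\dO)$.
\end{cor}

\begin{proof}
By Remark \ref{rem:basic}, only surjectivity needs proof. Given
$f\in\PSH{\dO}$, choose $c\in[-\infty,\infty)$ with $c\le\inf f$, and let $u=f$
on $\dO$ and $u=c$ in $\Omega$. Then $u\in\PSH{\Omega}\cap\USC{\Ob}$, so
$u\in\PSH{\Ob}$ by Theorem \ref{thm:boundary}.

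If $f$ is continuous, extend it to $g\in C(\Ob)$ by Tietze's theorem and take
$c=\min g$. Lemma \ref{lem:insert} gives $v\in\PSH{\Ob}\cap C(\Ob)$ with
$u\le v\le g$, and then $v=f$ on $\dO$.
\end{proof}

\begin{rem}\label{rem:solutions}
In the first half of the proof, $c$ may be replaced by any plurisubharmonic
function on $\Omega$ whose upper limit at each $z\in\dO$ is at most $f(z)$.
This describes all solutions of the Dirichlet problem.

The value $c=-\infty$ is needed only when $f$ is unbounded below, and then it
may be unavoidable. On the boundary of the unit disk $\D$, let $f(1)=0$ and
$f(z)=-1/|z-1|$ for $z\ne1$. Testing with $\operatorname{Re}(\overline az)$
shows that the only member of $\J{a}{\partial\D}$ is the point mass at $a$, so
$f\in\PSH{\partial\D}$. In $\D$, every solution is bounded above by the Poisson
integral of $f$, which is identically $-\infty$.
\end{rem}

\end{document}
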